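\documentclass[10pt]{amsart}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Singular walks with arbitrary steps are algebraic or differentially transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice path model in the quarter plane is singular when its steps lie in a half-plane. The iterated kernel method shows that the five essential singular models with unit steps are not D-finite. We classify the singular models with steps of any size. Outside an explicit list of degenerate cases, which are algebraic, the generating function marking length and endpoint satisfies no polynomial differential equation in either endpoint variable. When the steps lie on a line, the same is true of the univariate counting series. This determines the nature of the counting series of directed paths between two diverging lines of rational slope, for every finite set of jumps.
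\end{abstract}

\maketitle

\section{Introduction}

Walks confined to a quarter plane are a standard testing ground for the problem of deciding, from the description of a combinatorial class, what kind of equation its generating function satisfies. For unit steps the answer is very satisfactory. The series marking length and endpoint is D-finite (it satisfies a linear differential equation with polynomial coefficients in each variable) exactly when a group attached to the steps is finite \cite{BoMi10,BoKa10,KuRa12,MiRe09,MeMi14}. Far less is known for longer steps. Bostan, Bousquet-M\'elou and Melczer \cite{BBM21} began a systematic study. Their test for non D-finiteness, like that of \cite{BRS14}, uses the asymptotic number of excursions, and it does not apply to the \emph{singular} models, whose steps lie in a half-plane.

Singular models have instead been treated by iterating the roots of the kernel. Bousquet-M\'elou and Petkov\v sek \cite{BoPe03} proved in this way that the knight's walk, with steps $(2,-1)$ and $(-1,2)$, is not D-finite. Mishna and Rechnitzer \cite{MiRe09} and Melczer and Mishna \cite{MeMi14} proved that the counting series of the five singular models with unit steps are not D-finite. The latter paper, which is our starting point, closes by raising the cases of longer steps and higher dimension. For unit steps, Dreyfus, Hardouin, Roques and Singer \cite{DHRS20} later ruled out non-linear differential equations in the endpoint variables; see \cite{DrHa21} for the length variable and \cite{Bon26} for boundary weights. The same iteration gives formulas for some directed paths in wedges \cite{JPR07} and for harmonic functions of singular walks with small backward steps \cite{HRT23}.

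The non D-finiteness proofs above use the fact that each axis contributes a single unknown series to the functional equation. Once a step can decrease a coordinate by two or more, there are several unknown series, and the chain of iterates becomes a tree. It is then hard to show that the singularities of the terms survive in the sum. Here we treat all singular models, by two arguments that avoid this difficulty. One is arithmetic. The other looks at just one singularity, and shows that the jump across it satisfies a \emph{scalar} functional equation, however long the steps are.

\subsection{The singular models with arbitrary steps}
A \emph{model} consists of a finite set $\mS\subset\ZZ^2\setminus\{0\}$ of steps, a positive rational weight $w_s$ for each step, and a starting point $(i_0,j_0)\in\NN^2$. Its generating function is
\[
Q(x,y;t)=\sum_{i,j,n\ge0}q_{ij}(n)\,x^iy^jt^n,
\]
where $q_{ij}(n)$ is the total weight of the walks of length $n$ from $(i_0,j_0)$ to $(i,j)$ that stay in $\NN^2$. The model is \emph{singular} if there is $(\alpha,\beta)\ne(0,0)$ such that $\alpha i+\beta j\ge0$ for every $(i,j)\in\mS$. We may take $\alpha$ and $\beta$ to be integers. We call a singular model \emph{proper} if
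\begin{enumerate}
\item[(P1)] $\alpha$ and $\beta$ can be chosen positive;
\item[(P2)] some step has $i<0$, and some step has $j<0$;
\item[(P3)] the walks reach infinitely many points.
\end{enumerate}
It is \emph{aligned} if all its steps lie on one affine line. The five models of \cite{MeMi14} are proper. The knight's walk started at $(1,1)$ is proper and aligned.

A series is \emph{D-algebraic in $x$} if the series and its $x$-derivatives are algebraically dependent over the field of rational functions in all of its variables. Otherwise it is differentially transcendental in $x$. A D-finite series is D-algebraic in each variable.

\begin{theorem}\label{thm:main}
Consider a singular model with steps of any size. If it is not proper, then $Q(x,y;t)$ is algebraic. If it is proper, then $Q(x,y;t)$ is D-algebraic neither in $x$ nor in $y$, and in particular it is not D-finite.
\end{theorem}

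\begin{theorem}\label{thm:count}
The counting series $Q(1,1;t)$ of a proper aligned model is not D-algebraic.
\end{theorem}

Aligned models encode a classical problem. Directed paths that stay above one line of rational slope have an algebraic generating function \cite{BaFl02}. A second line changes this as soon as both lines matter.

\begin{cor}\label{cor:wedge}
Let $\mathcal J\subset\ZZ$ be finite and non-empty, let $\mu<\nu$ be rational, and let $a,b\ge0$. Let $c_n$ count the sequences $h_0=0,h_1,\dots,h_n$ with increments in $\mathcal J$ such that
\[
\mu k-b\le h_k\le\nu k+a\qquad(0\le k\le n).
\]
If $\min\mathcal J<\mu<\nu<\max\mathcal J$ and no $c_n$ is zero, then $\sum c_nt^n$ is not D-algebraic. In every other case it is algebraic.
\end{cor}

We also obtain a theorem in every dimension (Theorem~\ref{thm:cyclic}) and one on counting series with generic weights (Corollary~\ref{cor:generic}).

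The next section deals with the models that are not proper and divides the others into two families. These are treated in Sections~\ref{sec:cyclic} and~\ref{sec:acyclic}. Section~\ref{sec:count} concerns the counting series.

\section{First reductions}

\subsection{Closure properties}
D-algebraic functions form a field. The class is closed under differentiation, solving polynomial equations, algebraic changes of variable, and analytic continuation. We also need the following standard fact.

\begin{lemma}\label{lem:coeff}
Let $a_0,a_1,\dots$ lie in an extension of a differential field $(\Bbbk,\partial_x)$, and let $\rho$ be an indeterminate with $\partial_x\rho=0$. If $\sum a_k\rho^k$ is D-algebraic over $\Bbbk(\rho)$, then every $a_k$ is D-algebraic over $\Bbbk$.
\end{lemma}
\begin{proof}
Take an equation whose coefficients lie in $\Bbbk[\rho]$ and are not all divisible by $\rho$. Setting $\rho=0$ gives an equation for $a_0$. Subtract $a_0$, divide by $\rho$, and repeat.
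\end{proof}

Thus D-algebraicity in $x$ survives the extraction of a coefficient in another variable. It also survives giving a value to a variable on which the coefficients depend polynomially.

\subsection{Models that are not proper}
\begin{prop}\label{prop:alg}
If a singular model is not proper, then $Q$ is algebraic.
\end{prop}
\begin{proof}
By the Chomsky--Sch\"utzenberger theorem \cite{ChSc63}, it suffices to recognize the walks, as words over $\mS$, with a deterministic automaton having one counter. This is clearly possible when one coordinate is bounded or never decreases. That covers the case $\alpha,\beta\le0$, and the case where (P1) holds but (P2) or (P3) fails.

By symmetry, the remaining case is $\alpha\le0<\beta$. The integer $\ell=\alpha i+\beta j$ never decreases along a walk, and $j\ge0$ is equivalent to $\ell+|\alpha|i\ge0$. Keep $i$ in the counter and $\min(\ell,0)$ in the finite control. The constraint $j\ge0$ is then either automatic or a comparison of the counter with a bounded number.
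\end{proof}

\subsection{Summary: the two families of proper models}
In a proper model, a step with $i<0$ has $j>0$, and a step with $j<0$ has $i>0$. By (P3) one coordinate can be made arbitrarily large, and repeating one of these steps then makes the other large as well. Hence
\begin{equation}\label{eq:deep}
\text{the walks reach points arbitrarily far from both axes.}
\end{equation}

We call a model \emph{cyclic} if some non-empty sequence of steps has sum zero, and \emph{acyclic} otherwise. The five models with unit steps are cyclic, and the knight's walk is acyclic. In a cyclic model the coefficients of $x^iy^j$ in $Q$ are rational functions of $t$, and the obstruction lies in their poles. In an acyclic model these coefficients are polynomials, and the obstruction appears only after analytic continuation in $x$.

\section{Cyclic models}\label{sec:cyclic}

Examining the poles of such coefficients is a known way to exclude D-finiteness \cite{GuEn96,Re06}. To exclude non-linear equations we look at the degrees of the poles as algebraic numbers. The recurrence in the next proof goes back to Hurwitz \cite{Hu89}.

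\begin{lemma}\label{lem:hurwitz}
If $f=\sum a_n(t)x^n\in\QQ(t)[[x]]$ is D-algebraic in $x$, then the poles of the $a_n$ have bounded degree over $\QQ$.
\end{lemma}
\begin{proof}
Put $\vartheta=x\partial_x$, and write $P(f)$ for $P(t,x,f,\vartheta f,\dots,\vartheta^rf)$. Expanding the coefficients of an equation in a $\QQ$-basis of $\CC$, we find a non-zero $P\in\QQ[t,x,Y_0,\dots,Y_r]$ with $P(f)=0$. Take $P$ of least total degree, and let $P_j=\partial P/\partial Y_j$. The series $P_j(f)$ are not all zero. Let $k$ be the least of their orders in $x$, and set
\[
p(n)=\sum_jn^j\,[x^k]P_j(f)\in\QQ(t)[n]\setminus\{0\}.
\]
For $n>k$ let $f_{<n}$ be the sum of the terms of $f$ of degree less than $n$. Taylor's formula gives
\[
0=P(f_{<n})+\sum_jP_j(f_{<n})\,\vartheta^j(f-f_{<n})+O(x^{2n}).
\]
Extracting the coefficient of $x^{n+k}$ shows that $p(n)a_n\in\QQ[t,a_0,\dots,a_{n-1}]$. So for large $n$, a pole of $a_n$ is a pole of an earlier coefficient or a zero of $p(n)$. Finally, for large $n$ the function $p(n)\in\QQ(t)$ is non-zero and has bounded degree in $t$.
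\end{proof}

The rest of the argument does not depend on the dimension.

\begin{theorem}\label{thm:cyclic}
Let $\mS\subset\ZZ^d\setminus\{0\}$ be a finite cyclic step set with positive rational weights. Let $\ell$ be a linear form with positive integer coefficients that is non-negative on $\mS$. Suppose that the walks in $\NN^d$ from a given point reach points whose coordinates are all arbitrarily large. Then their generating function, with $t$ marking the length and $x$ marking the final value of $\ell$, is not D-algebraic in $x$. If $d=2$, then $Q(x,y;t)$ is D-algebraic neither in $x$ nor in $y$.
\end{theorem}
\begin{proof}
Rescale $t$ so that the weights are integers, with sum $w$. For a finite set $B\subset\ZZ^d$, let $M_B$ be the weighted adjacency matrix of the directed graph that the steps define on $B$, and let $r(B)\le w$ be its spectral radius.

The series $q_z(t)$ of walks ending at $z$ is zero or an entry of $(1-tM_B)^{-1}$, where $B=\{z'\in\NN^d:\ell(z')\le\ell(z)\}$. So $q_z$ is rational, and the reciprocals of its poles are algebraic integers whose conjugates all have modulus at most $w$. There are only finitely many such integers of each degree. By Lemma~\ref{lem:hurwitz}, it is enough to find infinitely many poles.

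Let $r_\infty=\sup_Br(B)$, which is positive because $\mS$ is cyclic. This supremum is not attained. Indeed, if $r(B)>0$, we may replace $B$ by a strongly connected component with the same spectral radius. This component has two distinct points $z,z'$. The set $B\cup(B+z'-z)$ is strongly connected and strictly contains $B$, so it has a larger spectral radius by the Perron--Frobenius theorem. Hence every $q_z$ has radius of convergence strictly greater than $1/r_\infty$.

On the other hand, let $B$ be strongly connected with $r(B)$ close to $r_\infty$. By hypothesis, some translate of $B$ lies in $\NN^d$ and contains a reachable point $z$. By positivity, $q_{z'}$ has radius of convergence at most $1/r(B)$ whenever $z'=z$ or $z'$ can be reached from $z$. So the coefficients of our generating function have infinitely many distinct radii of convergence, and hence infinitely many poles.

Now let $d=2$. The steps of a sequence with sum zero all have $\ell=0$, so one of them is $(i,-h)$ with $i,h>0$. By repeating it we may choose $z'$ with second coordinate less than $h$. Hence for some $j<h$ the coefficients of $[y^j]Q$ have infinitely many poles. This series is not D-algebraic in $x$, and by Lemma~\ref{lem:coeff} neither is $Q$. The statement for $y$ is symmetric.
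\end{proof}

By \eqref{eq:deep}, this proves Theorem~\ref{thm:main} for cyclic models. For unit steps it gives a short proof of the differential transcendence found by Galois theory in \cite{DHRS20}.

\section{Acyclic models}\label{sec:acyclic}

\subsection{The functional equation and its kernel}
Consider a proper acyclic model. It has steps $s=(-a,b)$ and $s'=(c,-d)$ with $a,b,c,d>0$. Condition (P1) gives $bc\ge ad$, and equality would make the model cyclic. Thus
\begin{equation}\label{eq:cone}
ds+bs'=(bc-ad,0),\qquad cs+as'=(0,bc-ad),\qquad bc-ad>0.
\end{equation}
Since $0$ is not in the convex hull of $\mS$, we may choose $(\alpha,\beta)$ with $\alpha i+\beta j>0$ on $\mS$. By \eqref{eq:cone}, $\alpha$ and $\beta$ are again positive.

It is convenient to allow several starting points. We replace $x^{i_0}y^{j_0}$ by a \emph{starting polynomial} $I(x,y;t)$ with non-negative coefficients, and $Q$ by the corresponding linear combination. We require (P3) for at least one of the starting points.

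We may also assume that
\begin{equation}\label{eq:gcd}
\gcd\{i:(i,j)\in\mS\}=\gcd\{j:(i,j)\in\mS\}=1.
\end{equation}
Indeed, let these gcds be $d_1$ and $d_2$. Keep only the starting points in one residue class modulo $(d_1,d_2)$, chosen so that (P3) still holds, and apply the map $(i,j)\mapsto(\lfloor i/d_1\rfloor,\lfloor j/d_2\rfloor)$. This takes a multisection of $Q$ and rescales its exponents, which preserves D-algebraicity in $x$. For a single starting point it does not change $Q(1,1;t)$.

Let $S(x,y)=\sum w_{(i,j)}x^iy^j$, and let $K=1-tS$ be the kernel. A step that leaves the quarter plane lands at a point with exactly one negative coordinate. Therefore
\begin{equation}\label{eq:fund}
KQ=I-F-G,\qquad F=\sum_{j=1}^mf_j(x)y^{-j},\qquad G=\sum_{i=1}^{m'}g_i(y)x^{-i}.
\end{equation}
Here $F$ and $G$ count the walks stopped at their first exit from $\NN^2$, and $-m$ and $-m'$ are the least second and first coordinates of a step. The $f_j$ and $g_i$ are power series whose coefficients are polynomials in $t$.

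\subsection{The generating function is not D-algebraic}
We fix a real value $t>0$ and proceed as follows.
\begin{description}
\item[Step 1] Define a map $\delta$ of the positive part of the curve $K=0$.
\item[Step 2] Express the jump of $F$ at its first singularity through a function $\varphi$ such that $(\varphi\circ\delta)/\varphi$ is algebraic.
\item[Step 3] Construct a coordinate $\tau$ in which $\delta$ is a dilation.
\item[Step 4] Show that if $\varphi$ is D-algebraic, then so is $\tau$.
\item[Step 5] Show that if $\tau$ is D-algebraic, then its Schwarzian derivative is algebraic.
\item[Step 6] Show that this is impossible in two basic cases.
\item[Step 7] Reduce every acyclic model to one of these cases.
\end{description}

\subsubsection{Step 1: The positive kernel curve}
In the coordinates $(u,v)=(\log x,\log y)$, the function $S$ has a positive definite Hessian, and it increases from $0$ to $\infty$ along every line of direction $(\alpha,\beta)$. So
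\[
\mC=\{(x,y)\in\RR_{>0}^2:K(x,y)=0\}
\]
is an analytic curve, homeomorphic to $\RR$, which bounds a strictly convex region of the $(u,v)$-plane. The recession cone of this region is $\{p:\ip sp\le0\text{ for all }s\in\mS\}$. It has non-empty interior, and by \eqref{eq:cone} its non-zero points have two negative coordinates. Let its edges be spanned by $-(1,\mu_-)$ and $-(1,\mu_+)$, where $\mu_->\mu_+>0$. At both ends of $\mC$ we then have $x\to0$, and $y$ is a Puiseux series in $x$. Its order is $\mu_-$ at the \emph{lower end} and $\mu_+$ at the \emph{upper end}.

Travelling from the lower end, we meet first the rightmost point $R=(x_R,y_R)$ and then the top point $T=(x_T,y_T)$. In particular $y_R<y_T$. On the open arc $(R,T)$ both partial derivatives of $S$ are positive. For $0<x<x_R$ the kernel has exactly two positive roots $y_-(x)<y_+(x)$. They are simple, and they meet in a square-root branch point at $x_R$.

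Let $\xi$ exchange the two points of $\mC$ with the same $x$, and let $\eta$ exchange the two points with the same $y$. These are analytic, algebraic, order-reversing involutions of $\mC$, with fixed points $R$ and $T$ respectively. Put
\[
\delta=\xi\circ\eta.
\]
A fixed point $p$ of $\delta$ would satisfy $\xi p=\eta p$, so it would be fixed by both involutions, which is impossible. Since $\delta T=\xi T$ precedes $R$, the map $\delta$ moves every point towards the lower end, and every forward orbit tends to that end. The images of the arc $[R,T]$ under the infinite dihedral group $\langle\xi,\eta\rangle$ therefore tile $\mC$. Near the lower end we use $x$ as a coordinate, and then
\begin{equation}\label{eq:lambda}
\delta(x)\sim c\,x^\lambda,\qquad c>0,\qquad\lambda=\mu_-/\mu_+>1.
\end{equation}

\subsubsection{Step 2: The jump at the first singularity}
For $p=(x,y)\in\mC$, the numbers $tw_{(i,j)}x^iy^j$ are the step probabilities of a random walk. Let $\pi_p(i,j)$ be the probability that this walk, started at $(i,j)$, never leaves $\NN^2$. If $I=\sum I_{ij}x^iy^j$, then
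\begin{equation}\label{eq:survive}
I(p)-F(p)-G(p)=\sum I_{ij}\,x^iy^j\,\pi_p(i,j).
\end{equation}
Taking $p=R$ and $p=T$ shows that the $f_j$ converge for $|x|\le x_R$ and the $g_i$ converge for $|y|\le y_T$. Thus
\[
\varphi=I-F-G\quad\text{on }(R,T)
\]
is analytic. On this arc both coordinates of the drift are positive, so $\pi_p(i,j)>0$ for large $i$ and $j$ by the law of large numbers. By \eqref{eq:deep} and \eqref{eq:survive},
\begin{equation}\label{eq:positive}
\varphi>0\quad\text{on }(R,T).
\end{equation}
As a function of the starting point, $\varphi(p)$ is a harmonic function of the kind studied in \cite{IgLo10,HRT23}. We are concerned with its dependence on $p$.

\begin{prop}\label{prop:jump}
There is an algebraic function $a(x,y)$, analytic and positive for $0<x\le x_R$ and $y>0$, with the following properties.
\begin{enumerate}
\item The function $\varphi$ continues analytically to all of $\mC$, and $\varphi/a$ changes sign under $\xi$. Moreover $\varphi(R)=\varphi(T)=0$, and $\varphi\circ\delta=k\varphi$ for a positive, analytic and algebraic function $k$ on $\mC$.
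\item If $x$ starts just below $x_R$ and turns once around $x_R$, then $f_1(x)$ increases by $\varphi(p)/a(p)$, and $F(x,y)$ increases by $a(x,y)\,\varphi(p)/a(p)$, where $p=(x,y_+(x))$.
\end{enumerate}
The symmetric statements hold for $G$, $\eta$ and $y_T$, with a function $a'$ in place of $a$.
\end{prop}
\begin{proof}
Let $0<x<x_R$. Rouch\'e's theorem, on circles with radius between $y_-(x)$ and $y_+(x)$, shows that the polynomial $y^mK(x,y)$ has exactly $m$ roots with $|y|\le y_-(x)$. A root of modulus $y_-(x)$ makes every term of $S$ positive, so it equals $y_-(x)$ by \eqref{eq:gcd}. The other $m-1$ roots therefore have smaller modulus. Likewise, for $x=x_R$ the double root $y_R$ is the only root of its modulus, and $m-1$ roots are smaller.

Let $A(x,y)$ be the monic polynomial in $y$ with these $m-1$ roots. They stay separated from the other roots, so the coefficients of $A$ are real algebraic functions, analytic on $(0,x_R]$. Since $A$ has no positive root, $a=y^{-m}A$ is positive for $y>0$.

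The function $W=y^m(I-G)$ is holomorphic for $x\ne0$ and $|y|<y_T$. Divide it by $A$, with a remainder of degree less than $m-1$ in $y$. The quotient is
\[
B(x,y)=\frac1{2\pi i}\oint_{|z|=r}\frac{W(x,z)\,dz}{A(x,z)(z-y)},\qquad\max(y_R,|y|)<r<y_T,
\]
and it is analytic for $0<x\le x_R$ and $|y|<y_T$. The polynomial $y^mF$ has degree at most $m-1$ in $y$, and its quotient by $A$ is $f_1(x)$.

For $x<x_R$, the series $Q(x,y)$ converges when $|y|<y_+(x)$, since it converges at every positive point where $tS<1$. So $W-y^mF=y^mKQ$ is divisible by $(y-y_-(x))A$. It follows that $W-y^mF=A\,(B-f_1)$, and that
\begin{equation}\label{eq:star}
f_1(x)=B(x,y_-(x)),\qquad I-F-G=a(x,y)\bigl(B(x,y)-B(x,y_-(x))\bigr).
\end{equation}
On $(R,T)$ this says that $\varphi/a=B-B\circ\xi$. The right side is analytic near $R$ and changes sign under $\xi$. In the same way, $\varphi/a'$ is analytic near $T$ and changes sign under $\eta$. These two reflection rules extend $\varphi$ analytically from $[R,T]$ to each tile in turn. Composing them gives $\varphi\circ\delta=k\varphi$ with $k$ as stated.

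A turn around $x_R$ replaces $y_-$ by $y_+$ and leaves $I$, $G$, $a$ and $B$ unchanged. So (2) follows from \eqref{eq:star} for $0<|y|<y_T$. It then holds for every $y\ne0$, because $F$ and $a$ are Laurent polynomials in $y$.
\end{proof}

Outside $(R,T)$, the letter $\varphi$ always denotes this analytic continuation.

\subsubsection{Step 3: A linearizing coordinate}
The exponent $\lambda$ need not be an integer, so Puiseux series do not suffice. Let $\GG$ be the set of germs at $0^+$ of absolutely convergent series $\sum c_nx^{e_n}$, with complex coefficients and real exponents increasing to $+\infty$. The \emph{order} of a non-zero series is its least exponent with a non-zero coefficient. The norms $\|g\|_r=\sum|c_n|r^{e_n}$ are submultiplicative. It follows that $\GG$ is a differential field, that it contains $e^g$ and $\log(1+g)$ when $\ord g>0$, and that it is closed under substitution of a positive series of positive order. It contains all germs of algebraic functions.

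Write $\delta(x)=cx^\lambda e^{h(x)}$ with $\ord h>0$. For small $r$ we have $cr^\lambda e^{\|h\|_r}\le r/2$. Hence, if $\ord g>0$,
\[
\|g\circ\delta\|_r\le\|g\|_{r/2}\le2^{-\ord g}\|g\|_r,\qquad\ord(g\circ\delta)=\lambda\ord g.
\]
So the sums over the iterates $\delta^n$ that appear below converge in $\GG$. Define
\begin{equation}\label{eq:tau}
\tau=-\lim_{n\to\infty}\lambda^{-n}\log\delta^n(x)=-\log x-\frac{\log c}{\lambda-1}-\sum_{n\ge0}\lambda^{-n-1}\,h\circ\delta^n.
\end{equation}
Then $\tau\circ\delta=\lambda\tau$; in other words, $e^{-\tau}$ is a B\"ottcher coordinate for $\delta$. This relation extends $\tau$ to an analytic diffeomorphism from $\mC$ onto $(0,\infty)$.

Near the lower end, write the multiplier of Proposition~\ref{prop:jump} as $k=\lambda^\gamma e^{-\sigma\tau+g}$, with $\gamma,\sigma\in\RR$ and $\ord g>0$. The series
\[
\psi=\exp\Bigl(-\frac{\sigma\tau}{\lambda-1}-\sum_{n\ge0}g\circ\delta^n\Bigr)\in\GG
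\]
satisfies $\psi\circ\delta=\lambda^{-\gamma}k\psi$, and this extends it to a positive analytic function on $\mC$. Therefore
\begin{equation}\label{eq:osc}
\varphi=\psi\cdot\Theta(\tau),\qquad\Theta(\lambda\tau)=\lambda^\gamma\,\Theta(\tau),
\end{equation}
with $\Theta$ analytic on $(0,\infty)$. The function $\Theta$ vanishes at all the points $\lambda^n\tau(R)$, but by \eqref{eq:positive} it does not vanish identically. In particular it is not a polynomial.

\subsubsection{Step 4: From the jump to the coordinate}
As $x\to0$, the expression \eqref{eq:osc} varies on the three scales $x$, $\log(1/x)$ and $\log\log(1/x)$. A differential equation must hold on each scale separately. We allow two terms in the next lemma, for use in Section~\ref{sec:count}.

\begin{lemma}\label{lem:scales}
For $k=1,2$, let $\Theta_k$ be analytic on $(0,\infty)$ and not a polynomial, with $\Theta_k(\lambda\tau)=\lambda^\gamma\Theta_k(\tau)$. Let $\psi_k\in\GG$ with $\psi_1\ne0$, and let $\tau_k=-\log x+\varepsilon_k$ with $\varepsilon_k\in\GG$ real and bounded. Suppose that
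\[
J=\psi_1\Theta_1(\tau_1)+\psi_2\Theta_2(\tau_2)
\]
is D-algebraic. Then $\tau_1$ is D-algebraic, or $J$ is a constant multiple of $\psi_1$.
\end{lemma}
\begin{proof}
Let $P(J)=0$ be a non-trivial differential equation with coefficients in $\CC[x]$. We claim that, for $(\kappa,b)$ near $(1,0)$ and $x$ small, it is also satisfied by
\[
J_{\kappa,b}=\kappa^{-\gamma}\sum_k\psi_k\,\Theta_k\bigl(\kappa(\tau_k+b)\bigr).
\]
Consider the $\GG$-algebra of functions of three independent variables $(x,Z,\ell)$ generated by
\begin{equation}\label{eq:gens}
(Z+\varepsilon_k(x))^\nu\;\Pi\bigl(\ell+\log(1+\varepsilon_k(x)/Z)\bigr),
\end{equation}
where $\nu\in\RR$ and $\Pi$ is analytic on $\RR$ with period $\log\lambda$. Restrict these functions to the curve
\[
\Gamma_{\kappa,b}:\qquad Z=b-\log x,\quad\ell=\log\kappa+\log Z.
\]
The generator \eqref{eq:gens} becomes $(\tau_k+b)^\nu\,\Pi(\log(\kappa(\tau_k+b)))$. Its derivative in $x$ is $\tau_k'\in\GG$ times the restriction of the generator with data $(\nu-1,\nu\Pi+\Pi')$, whatever $\kappa$ and $b$ are. Also $\Theta_k(\tau)=\tau^\gamma\Pi_k(\log\tau)$ with $\Pi_k$ periodic. Hence there is a single element $E$ of the algebra whose restriction to each $\Gamma_{\kappa,b}$ is $P(J_{\kappa,b})$.

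Expand \eqref{eq:gens} in powers of $\varepsilon_k/Z$. For small $x$ and large $Z$ we obtain
\[
E=\sum_{e,\nu}x^eZ^\nu\,\Pi_{e,\nu}(\ell),\qquad\sum_{e,\nu}x^eZ^\nu\sup|\Pi_{e,\nu}|<\infty,
\]
with periodic coefficients $\Pi_{e,\nu}$. Only finitely many $e$ lie below any bound, and only finitely many $\nu$ lie above any bound. Suppose some coefficient is non-zero, and choose one with $e$ least and then $\nu$ greatest. Along $\Gamma_{1,0}$ we have $x=\exp(-Z)$, so
\[
0=P(J)=x^eZ^\nu\bigl(\Pi_{e,\nu}(\log Z)+o(1)\bigr)\qquad(Z\to\infty).
\]
This is impossible for a non-zero periodic function. So $E=0$, which proves the claim.

Now fix $c\in\RR$, and take $\kappa=1+c\rho$ and $b=\rho/\kappa$. By Lemma~\ref{lem:coeff}, the Taylor coefficients of $J_{\kappa,b}$ in $\rho$ are D-algebraic. Hence so are those of $\kappa^\gamma J_{\kappa,b}=\sum_k\psi_k\Theta_k(\tau_k+\rho(1+c\tau_k))$. Letting $c$ vary, we find that all the functions
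\[
M_{n,j}=\sum_k\psi_k\,\Theta_k^{(n)}(\tau_k)\,\tau_k^j,\qquad0\le j\le n,
\]
are D-algebraic.

If $\psi_2=0$ we may assume that $\tau_2=\tau_1$. Suppose first that $\tau_1\ne\tau_2$. The equations
\[
M_{3,j+2}-(\tau_1+\tau_2)M_{3,j+1}+\tau_1\tau_2M_{3,j}=0\qquad(j=0,1)
\]
form a linear system for $\tau_1+\tau_2$ and $\tau_1\tau_2$. Up to sign, its determinant is
\[
\psi_1\psi_2\,\Theta_1'''(\tau_1)\,\Theta_2'''(\tau_2)\,(\tau_1-\tau_2)^2\ne0.
\]
So $\tau_1$ is D-algebraic.

Suppose next that $\tau_1=\tau_2$. If $M_{1,0}\ne0$, then $\tau_1=M_{1,1}/M_{1,0}$ is D-algebraic. Otherwise $\psi_2/\psi_1=-\Theta_1'(\tau_1)/\Theta_2'(\tau_1)$. The left side has a limit in $\CC\cup\{\infty\}$ as $x\to0$, and the right side is invariant under $\tau_1\mapsto\lambda\tau_1$. So both equal a constant $C$. Then $\Theta_1+C\Theta_2$ is constant, and $J$ is a constant multiple of $\psi_1$.
\end{proof}

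\begin{cor}\label{cor:f1}
If $f_1$ is D-algebraic at the chosen value of $t$, then so is $\tau$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:jump}(2), $\varphi$ is a D-algebraic function of $x$ on an arc next to $R$, and hence along all of $\mC$. Apply Lemma~\ref{lem:scales} to \eqref{eq:osc}, with $\psi_2=0$.
\end{proof}

\subsubsection{Step 5: The Schwarzian derivative}
Write $\{\tau,x\}=\tau'''/\tau'-\frac32(\tau''/\tau')^2$. We use the chain rule $\{\tau,z\}=\{\tau,x\}(dx/dz)^2+\{x,z\}$, and the fact that two functions have the same Schwarzian exactly when they differ by a M\"obius transformation.

For rational maps, D-algebraic linearizing coordinates were classified by Ritt \cite{Ri26} and by Becker and Bergweiler \cite{BeBe95}. Our map is only algebraic, so we give a direct proof of what we need. Its principle is Lie's bound on finite-dimensional algebras of vector fields on a line, which Casale \cite{Ca06} uses for rational maps.

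\begin{prop}\label{prop:schwarz}
If $\tau$ is D-algebraic, then $\{\tau,x\}$ is algebraic, and $\tau\cdot(\tau\circ\xi)$ is constant on $\mC$.
\end{prop}
\begin{proof}
Let $\bA\subset\GG$ be the field of algebraic germs, and let $\FF=\bA(\tau',\tau'',\dots)\subset\GG$. The transcendence degree $r$ of $\FF$ over $\bA$ is finite. Once one derivative is algebraic over the preceding ones, so are all later derivatives. Hence $\tau',\dots,\tau^{(r)}$ is a transcendence basis.

Consider the formal Taylor series $U(z)=\tau(x+z)-\tau(x)\in z\FF[[z]]$. Let $\partial$ be a derivation of $\FF$ that vanishes on $\bA$, acting on series coefficientwise. There is a unique $V_\partial\in w\FF[[w]]$ such that
\[
\partial U=V_\partial(U).
\]
Such a derivation is determined by the values $\partial\tau',\dots,\partial\tau^{(r)}$, which are arbitrary. These values are related to the first $r$ coefficients of $V_\partial$ by an invertible triangular system. So the $V_\partial$ form an $\FF$-vector space $\mathcal V$ with a unique basis of the form
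\[
V_n=w^n+O(w^{r+1}),\qquad1\le n\le r.
\]

The relation $\tau\circ\delta=\lambda\tau$ shows that $\delta^*:g\mapsto g\circ\delta$ is an automorphism of $\FF$, and it maps $\bA$ onto itself. The same relation gives
\[
(\delta^*U)(\Delta(z))=\lambda U(z),\qquad\text{where }\Delta(z)=\delta(x+z)-\delta(x)\in z\bA[[z]].
\]
The derivation $\tilde\partial=\delta^*\partial(\delta^*)^{-1}$ satisfies $\tilde\partial(\delta^*U)=(\delta^*V_\partial)(\delta^*U)$. Substituting $\Delta(z)$ for $z$, we get $\lambda V_{\tilde\partial}(w)=(\delta^*V_\partial)(\lambda w)$. By uniqueness of the basis, $(\delta^*V_n)(\lambda w)=\lambda^nV_n(w)$.

So the coefficient $g$ of $w^k$ in $V_n$ satisfies $g\circ\delta=\lambda^{n-k}g$. If $g\ne0$, comparing orders gives $\ord g=0$, and comparing constant terms then gives $k=n$. Thus $V_n=w^n$. The corresponding derivations satisfy $\partial_nU=U^n$, so
\[
[\partial_k,\partial_n]U=(n-k)U^{k+n-1}.
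\]
If $r\ge3$, the choice $(k,n)=(r-1,r)$ puts $w^{2r-2}$ in $\mathcal V$, although $2r-2>r$. Hence $r\le2$, and every $\partial$ satisfies $\partial U=c_1U+c_2U^2$ for some $c_1,c_2\in\FF$. Explicitly,
\[
\partial\tau'=c_1\tau',\qquad\partial\tau''=c_1\tau''+2c_2\tau'^2,\qquad\partial\tau'''=c_1\tau'''+6c_2\tau'\tau''.
\]
These formulas give $\partial\{\tau,x\}=0$. An element of $\FF$ killed by every derivation over $\bA$ is algebraic over $\bA$. So $\{\tau,x\}$ is algebraic near the lower end, and hence on all of $\mC$.

Let $\tau^*=\tau\circ\xi$. Its Schwarzian $\{\tau,x\}\circ\xi$ is also algebraic, and $\tau^*\circ\delta=\tau^*/\lambda$ because $\xi\delta=\delta^{-1}\xi$. By the chain rule, the algebraic germ $g=x^2(\{\tau,x\}-\{\tau^*,x\})$ satisfies $g=(x\delta'/\delta)^2\,g\circ\delta$. Here $x\delta'/\delta\to\lambda$. If $g\ne0$, this forces $\ord g=0$ and then $\lambda^2=1$. So $g=0$, and $\tau^*$ is a M\"obius function of $\tau$. Since multiplying $\tau$ by $\lambda$ divides $\tau^*$ by $\lambda$, the product $\tau\tau^*$ is constant.
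\end{proof}

\subsubsection{Step 6: Two cases where $\tau$ is not D-algebraic}

\begin{prop}\label{prop:aligned}
For an aligned model, $\tau$ is not D-algebraic, for any $t>0$.
\end{prop}
\begin{proof}
Suppose that it is. We construct a metric on $\mC$ that $\delta$ must both preserve and expand.

By Proposition~\ref{prop:schwarz}, $\tau\circ\xi$ and $\tau\circ\eta=\tau\circ\xi\circ\delta$ are M\"obius functions of $\tau$. So the algebraic functions $\{\tau,x\}$ and $\{\tau,y\}$ are invariant under $\xi$ and $\eta$ respectively. Let $X$, $Y$ and $\Sigma$ be the compact Riemann surfaces of the following fields of functions on $\mC$:
\[
\CC(x,\{\tau,x\}),\qquad\CC(y,\{\tau,y\}),\qquad\CC(x,y,\{\tau,x\},\{\tau,y\}).
\]
There are finite maps $\Sigma\to X$ and $\Sigma\to Y$, and an analytic map $\mC\to\Sigma$. The composite $\mC\to X$ is invariant under $\xi$, and the composite $\mC\to Y$ is invariant under $\eta$.

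Let $P$ be a point of one of the three surfaces, with local parameter $z$. The chain rule defines $\{\tau,z\}$ as a meromorphic function near $P$. If it has a pole of order greater than $2$, put $\theta(P)=0$. Otherwise put $\theta(P)=|1-2c|^{1/2}$, where $c$ is its coefficient of $z^{-2}$. A substitution $z\sim C\zeta^e$ preserves this dichotomy and multiplies $1-2c$ by $e^2$. So $\theta$ is well defined, it equals $1$ at all but finitely many points, and
\begin{equation}\label{eq:theta}
\theta(P)=e\,\theta(P')\quad\text{if $P\in\Sigma$ lies over $P'$ with ramification index $e$.}
\end{equation}
At the point of $\Sigma$ given by the lower end we have $\theta=0$, since $\{\tau,x\}\sim1/(2x^2)$ by \eqref{eq:tau}.

Let the steps lie on the line $\alpha i+\beta j=1$. We claim that the pole divisors of $x$ and $y$ on $\Sigma$ satisfy
\begin{equation}\label{eq:poles}
\alpha^{-1}(x)_\infty=\beta^{-1}(y)_\infty.
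\end{equation}
Let $n=-(\ord_Px,\ord_Py)$, and suppose that $n$ is not proportional to $(\alpha,\beta)$. Then the terms of $S$ have distinct orders at $P$. As $S$ is constant on $\Sigma$, this forces $\ip sn\le0$ for every step $s$. By \eqref{eq:cone}, neither $x$ nor $y$ has a pole at $P$. This proves \eqref{eq:poles}.

On a compact Riemann surface of genus $g$, let $\sum d_P[P]$ be a real divisor of degree $2g-2$. There is a metric that has the form $e^H|z|^{d_P}|dz|$ near each $P$, with $H$ harmonic, and it is unique up to a constant factor. To obtain it, multiply the modulus of a meromorphic differential by the exponential of a harmonic function with suitable logarithmic singularities, whose coefficients sum to zero. Uniqueness is the maximum principle.

Apply this on $X$ and on $Y$ to the divisors
\[
\sum_P(\theta(P)-1)[P]+\kappa\,\alpha^{-1}(x)_\infty\qquad\text{and}\qquad\sum_P(\theta(P)-1)[P]+\kappa'\beta^{-1}(y)_\infty,
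\]
where $\kappa,\kappa'\in\RR$ are chosen to give the required degrees. Pulling a metric back multiplies $d_P+1$ by the ramification index. So by \eqref{eq:theta}, the two pullbacks to $\Sigma$ have divisors given by the same two formulas. These have equal degrees, so \eqref{eq:poles} gives $\kappa=\kappa'$, and the divisors coincide. The two pullbacks are therefore proportional.

The resulting metric on $\mC$ is invariant under both $\xi$ and $\eta$, and hence under $\delta$. At the lower end $\theta=0$ and $x$ has no pole, so the metric is $(C+o(1))|dx|/x$ with $C>0$. By \eqref{eq:lambda}, $\delta$ multiplies it by $\lambda+o(1)$. This is a contradiction.
\end{proof}

Call a model \emph{crossing} if some linear form has a positive maximum on $\mS$ that is attained both at a step with $i<0$ and at a step with $j<0$.

\begin{prop}\label{prop:tropical}
If the model is not crossing, then $\tau$ is not D-algebraic when $t$ is small enough.
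\end{prop}
\begin{proof}
By Proposition~\ref{prop:schwarz}, it suffices to show that $\tau\cdot(\tau\circ\xi)$ is not constant. We work in the coordinates $p=(u,v)$ and let $L=\log(1/t)\to\infty$. Put $N(p)=\max_{s\in\mS}\ip sp$, so that $\log S=N+O(1)$ on $\RR^2$. Then $\mC/L$ converges to the polygonal line $\hat\mC=\{N=1\}$.

The involution $\xi$ preserves $u$ and the sum of the terms of $S$ with $j\ne0$. For fixed $u$, the maximum of $\ip sp$ over the steps with $j\ne0$ is first strictly decreasing and then strictly increasing in $v$. Let $\hat\xi$ exchange the two values of $v$ at which this maximum takes the same value. It is a piecewise linear involution preserving $N$. If $p_L/L\to p$, then $\xi(p_L)/L\to\hat\xi(p)$. Indeed, the rescaled logarithm of the sum converges uniformly to the maximum, and so its minimizer in $v$ converges too. Define $\hat\eta$ in the same way, and put $\hat\delta=\hat\xi\circ\hat\eta$.

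A fixed point $p\in\hat\mC$ of $\hat\delta$ would be fixed by both $\hat\xi$ and $\hat\eta$. The maxima of $\ip sp$ over the indicated steps would then satisfy
\[
\max_{j>0}=\max_{j<0}\le\max_{i>0}=\max_{i<0}\le\max_{j>0}.
\]
Every step has $i>0$ or $j>0$, so all four would equal $N(p)=1$, and the model would be crossing. Hence $\hat\delta$ has no fixed point on $\hat\mC$, and all its forward orbits tend to the lower end.

The two unbounded edges of $\hat\mC$ lie on lines of slopes $\mu_-$ and $\mu_+$. Let $(u_*,v_*)$ be the point where these lines meet. The region bounded by $\mC$ lies between two regions $\{N\le L\pm O(1)\}$. So there is a constant $C$ such that its horizontal chords at heights $v\le-CL$ have their ends within $O(1)$ of the two lines dilated by $L$, uniformly in $v$ and $L$. Let $p$ be the right end of such a chord. The left end has first coordinate $u(\delta p)$, and therefore
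\[
Lu_*-u(\delta p)=\lambda\,(Lu_*-u(p))+O(1).
\]
The point $\delta p$ is the right end of a lower chord, so we may iterate. By \eqref{eq:tau}, $\tau(p)=Lu_*-u(p)+O(1)$.

Consequently, if $p_L\in\mC$ and $p_L/L\to p\in\hat\mC$, then
\[
\tau(p_L)/L\to\hat\tau(p)=\lambda^{-n}\bigl(u_*-u(\hat\delta^np)\bigr)
\]
for all large $n$. One value of $n$ serves for a whole compact arc, on which $\hat\tau$ is therefore piecewise linear and injective. So on some segment of $\hat\mC$ both $\hat\tau$ and $\hat\tau\circ\hat\xi$ are affine and non-constant. Their product has degree two there, and it takes two different values. Hence $\tau\cdot(\tau\circ\xi)$ is not constant for large $L$.
\end{proof}

\subsubsection{Step 7: Reduction to the two cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:alg}, Theorem~\ref{thm:cyclic} and symmetry, it remains to rule out a proper acyclic model with $Q$ D-algebraic in $x$. For such a model, $f_1=-[y^{-1}]KQ$ is D-algebraic in $x$ at every $t>0$, by Lemma~\ref{lem:coeff}. By Corollary~\ref{cor:f1}, so is $\tau$. If the model is aligned, or if it is not crossing, this contradicts Proposition~\ref{prop:aligned} or Proposition~\ref{prop:tropical}. This argument holds for any starting polynomial.

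Now consider a crossing model started at $(i_0,j_0)$. Choose a linear form $\alpha i+\beta j$ as in the definition, with maximum $c>0$, and let $\mS'$ be the set of steps where the maximum is attained. Since $\mS'$ contains two linearly independent steps, we may take $\alpha,\beta,c$ to be integers. The set $\mS'$ is aligned and satisfies (P1) and (P2).

Define the \emph{deficit} of a walk as the sum of $c-\alpha i-\beta j\ge0$ over its steps $(i,j)$. Let $Q_k$ be the generating function of the walks of deficit $k$. Then
\[
\rho^{\alpha i_0+\beta j_0}\,Q(\rho^{-\alpha}x,\rho^{-\beta}y;\rho^ct)=\sum_{k\ge0}Q_k(x,y;t)\,\rho^k,
\]
so every $Q_k$ is D-algebraic in $x$ by Lemma~\ref{lem:coeff}.

By \eqref{eq:deep} and \eqref{eq:cone}, some walk can be continued forever with steps from $\mS'$. So there is a least $k$ for which $Q_k$ is not a polynomial. Cut each walk of deficit $k$ after its last step outside $\mS'$. The prefix is empty, or it is a walk of smaller deficit followed by one step, so there are finitely many possible prefixes. Hence $Q_k$ is the generating function for the aligned step set $\mS'$ with a starting polynomial. One of the starting points satisfies (P3), because $Q_k$ is not a polynomial. We have just shown that such a series is not D-algebraic in $x$.
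\end{proof}

\section{The counting series}\label{sec:count}

For an aligned model, the length of a walk is determined by its endpoint, so moving $t$ amounts to moving along $\mC$. The new point is that $F$ and $G$ may become singular at the same value of $t$.

\subsection{Aligned models}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
By (P2) and (P3), the line containing the steps misses the origin, so the model is acyclic. Assume \eqref{eq:gcd}, and write the line as $\alpha i+\beta j=1$, with $\alpha$ and $\beta$ positive and rational. We take $F$, $G$, $\mC$ and the other objects of Section~\ref{sec:acyclic} with the length variable set to $1$. A walk ending at $(i,j)$ has length $\alpha(i-i_0)+\beta(j-j_0)$, so \eqref{eq:fund} gives
\[
(1-tS(1,1))\,Q(1,1;t)=1-t^{-\alpha i_0-\beta j_0}E(t),\qquad E(t)=(F+G)(t^\alpha,t^\beta).
\]
Suppose that $E$ is D-algebraic. Let $t_1=x_R^{1/\alpha}$ and $t_2=y_T^{1/\beta}$. By symmetry we may assume $t_1\le t_2$. Then $E$ is analytic on $(0,t_1)$.

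For $0<t<t_1$, let $p_1(t)$ be the higher point of $\mC$ with $x=t^\alpha$. Let $p_2(t)$ be the point of $\mC$ with $y=t^\beta$ that lies farther to the right. By Proposition~\ref{prop:jump}, one turn around $t_1$ increases $E$ by
\[
J(t)=a(t^\alpha,t^\beta)\,\frac{\varphi(p_1)}{a(p_1)}+a'(t^\alpha,t^\beta)\,\frac{\varphi(p_2)}{a'(p_2)},
\]
where the second term is omitted if $t_1<t_2$. The function $J$ is D-algebraic, and this formula continues it analytically to $(0,t_1)$. Just below $t_1$, the points that occur lie on $(R,T)$, so $J>0$ by \eqref{eq:positive}. They tend to the ends of that arc, so $J\to0$ as $t\to t_1$.

Put $q_1=\xi p_1$ and $q_2=p_2$. Both points tend to the lower end as $t\to0$, and $x(q_k)$ is a Puiseux series in $t$ of some order $\kappa_k>0$. Since $\varphi/a$ changes sign under $\xi$, equation \eqref{eq:osc} puts $J$ in the form required by Lemma~\ref{lem:scales}, in the variable $t$, with
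\[
\tau_k=\frac{\tau(q_k)}{\kappa_k},\qquad\Theta_k(\tau)=\Theta(\kappa_k\tau),\qquad\psi_1=-a(t^\alpha,t^\beta)\,\frac{\psi(q_1)}{a(q_1)}.
\]
The function $\psi_1$ is analytic on $(0,t_1)$ and has a non-zero limit at $t_1$. So $J$ is not a constant multiple of $\psi_1$, and the lemma shows that $\tau_1$ is D-algebraic. Since $x(q_1)=t^\alpha$, the function $\tau$ is D-algebraic in $x$. This contradicts Proposition~\ref{prop:aligned}.
\end{proof}

\subsection{Two applications}
\begin{proof}[Proof of Corollary~\ref{cor:wedge}]
Let $N$ be a common denominator of $\mu$ and $\nu$. Send the height $h$ at time $k$ to the point
\[
\bigl(N(\nu k-h)+\lfloor Na\rfloor,\;N(h-\mu k)+\lfloor Nb\rfloor\bigr).
\]
The sequences counted by $c_n$ become the quarter plane walks with steps $N(\nu-e,e-\mu)$, for $e\in\mathcal J$. These steps lie on the line $i+j=N(\nu-\mu)$, so the model is aligned and satisfies (P1). The two conditions of the corollary are (P2) and (P3). Now apply Theorem~\ref{thm:count} and Proposition~\ref{prop:alg}.
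\end{proof}

In the last statement we allow real weights.

\begin{cor}\label{cor:generic}
Suppose that two of the steps of $\mS$ form a proper model from the given starting point. If the weights are algebraically independent over $\QQ$, then $Q(1,1;t)$ is not D-algebraic.
\end{cor}
\begin{proof}
A differential equation could be chosen with coefficients in $\QQ[t,(w_s)]$, and it would then hold for indeterminate weights. Using Lemma~\ref{lem:coeff}, set the weights of the two steps to $1$ and the others to $0$. A model with two steps is aligned, so this contradicts Theorem~\ref{thm:count}.
\end{proof}

By \eqref{eq:cone}, the hypothesis holds for every acyclic step set satisfying (P1) and (P2), from all but finitely many starting points.

\section{Conclusion}
For the complete generating function of a singular model, being algebraic, D-finite and D-algebraic are equivalent, whatever the size of the steps. The infinite dihedral group of the unit step theory still governs the acyclic case. Although the kernel may have many roots, only two of them are positive, and the involutions that exchange these two control the jump at the first singularity.

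One natural question is not settled here. We expect the counting series $Q(1,1;t)$ of every proper model to be differentially transcendental. We have proved this for aligned models and, in the setting of Corollary~\ref{cor:generic}, for generic weights. Theorem~\ref{thm:main} does not imply it for the other models, and in particular it does not replace the univariate theorems of \cite{MiRe09,MeMi14}. The proofs in those papers use singularities at non-real values of $t$, where positivity no longer controls the other roots of the kernel.

\end{document}
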